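\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{Mainlem}{Main Lemma}
\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}
\newtheorem{Known}{Theorem}
\renewcommand{\theKnown}{\Alph{Known}}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\map}{\longrightarrow}
\newcommand{\step}{\par\smallskip$\bullet$ }

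\title[Schur multipliers of congruence subgroups]{Schur multipliers of relative Steinberg groups\\ and of congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We calculate the Schur multiplier of the relative Steinberg group
$\St(n,I)$ for an arbitrary associative ring $I$, with or without 1,
and all $n\ge 5$. Namely, we express it through $I/I^2$ and the kernel
of the multiplication map $I\otimes_I I\to I$, up to a subgroup of
exponent 2, which vanishes when $I/I^2$ has no 2-torsion. As a
consequence, we determine the second integral homology of the
principal congruence subgroup of level $m$ in $\SL(n,\Z)$ for all odd
$m$ and all $n\ge5$. It is the direct sum of $(\Z/m)^{d(d-3)/2}$,
where $d=n^2-1$, and the reduced $K_2$ of the ring $\Z[x]/(x^2-mx)$.
For $m$ prime to 6 the latter summand has order $|\SL(2,\Z/m)|/12$.
For even $m$ we obtain the same composition factors, with one factor
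of order 2 left undecided.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be an associative ring, not necessarily with 1, and let
$I_+=\Z\ltimes I$ be the result of adjoining a unit to it. We denote
by $\GL(n,I)$ the kernel of $\GL(n,I_+)\map\GL(n,\Z)$. If $I$ is an
ideal of a ring $R$ with 1, this is the {\it principal congruence
subgroup\/} of level $I$ in $\GL(n,R)$. Similarly, the {\it relative
Steinberg group\/} is
$$ \St(n,I)=\ker\big(\St(n,I_+)\map\St(n,\Z)\big). $$
When $I$ has a unit, this is the usual Steinberg group of $I$. The
image of $\St(n,I)$ in $\GL(n,I)$ is the relative elementary group
$E(n,I_+,I)$, and the kernel of this projection is denoted by
$K_2(n,I)$. For $I=m\Z$ and $n\ge 3$ one has
$$ E(n,I_+,I)=\Gamma(n,m)=\ker\big(\SL(n,\Z)\map\SL(n,\Z/m)\big), $$
see \cite{BLS,Mennicke}. Homology is taken with coefficients in $\Z$,
unless others are indicated, and we put $d=n^2-1$.

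We are concerned with the Schur multipliers $H_2$ of these groups.
Three known results form the background. The first is due to Kervaire
and Steinberg, see \cite{Milnor}, \S~5, the second to Lee and Szczarba
\cite{LS}, and the third, which answered a question of Farb, to
Calegari \cite{Calegari}.

\begin{Known}\label{A}
Let $R$ be a ring with $1$ and let $n\ge5$. Then
$H_1(\St(n,R))=H_2(\St(n,R))=0$.
\end{Known}

\begin{Known}\label{B}
Let $n\ge3$. Then $H_1(\Gamma(n,m))\cong\mathfrak{sl}(n,\Z/m)$.
\end{Known}

\begin{Known}\label{C}
Let $p>3$ be a prime and let $n$ be sufficiently large. Then
$H_2(\Gamma(n,p),\F_p)$ has dimension $\binom d2+1$.
\end{Known}

Randal-Williams \cite{RW} extended Theorem~\ref{C} to the levels $p^k$
and to degrees less than $p-1$, again for coefficients $\F_p$ and
large $n$. Stable homology with $m$ inverted was studied by Charney
\cite{Charney}. For a general ring $I$, Suslin \cite{Suslin95} and
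Djament \cite{Djament} relate the stable homology of $\GL(n,I)$ to the
groups $\Tor^{I_+}_*(\Z,\Z)$, modulo functors of lower polynomial
degree. To our knowledge, the integral group $H_2(\Gamma(n,m))$ has
not been determined; see \cite{Putman} for a discussion of how little
is known about the integral homology of congruence subgroups.

Our purpose is to calculate these Schur multipliers in the whole range
$n\ge5$ of Theorem~\ref{A}. Put $\gl=M(n,\Z)$,
$\g=\mathfrak{sl}(n,\Z)$ and
$$ Q=I/I^2,\qquad
\ft(I)=\ker(I\otimes_I I\map I)=\Tor_2^{I_+}(\Z,\Z). $$
Further, let $T\le\g\otimes\g$ be the lattice of {\it traceless
tensors\/}, that is, the kernel of the map
$$ \pi:\gl\otimes\gl\map\gl^{\oplus4},\qquad
x\otimes y\mapsto\big(\tr(x)y,\ \tr(y)x,\ xy,\ yx\big). $$
Finally, let $W(Q)\le\Lambda^2(\g\otimes Q)$ be the image of
$T\otimes Q\otimes Q$ under the map
$x\otimes y\otimes a\otimes b\mapsto(x\otimes a)\wedge(y\otimes b)$.

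\begin{The}\label{T1}
Let $I$ be an associative ring and let $n\ge5$. Then
$H_1(\St(n,I))\cong\g\otimes Q$, and $H_2(\St(n,I))$ has subgroups
$\Theta\le C$ such that
$$ H_2(\St(n,I))/C\cong\g\otimes\ft(I),\qquad
C/\Theta\cong W(Q),\qquad 2\Theta=0. $$
If $Q$ has no elements of order $2$, then $\Theta=0$. The kernel of
the map $H_2(\St(n,I))\map H_2(\GL(n,I))$ is contained in $\Theta$.
\end{The}

In particular, $H_1$ and $H_2$ of $\St(n,I)$ both vanish if and only
if the multiplication $I\otimes_I I\map I$ is bijective. The bound on
$n$ cannot be lowered, since $\St(4,\F_2)\cong A_8$ has a non-trivial
multiplier. From Theorem~\ref{T1} one passes at once to linear groups.

\begin{The}\label{T2}
Let $I$ be an associative ring and let $n\ge5$. Then there is an exact
sequence
$$ H_2(\St(n,I))\map H_2(E(n,I_+,I))\map
K_2(n,I)\big/\big[K_2(n,I),\St(n,I)\big]\map0, $$
and the kernel of its first map is contained in $\Theta$.
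\end{The}
\begin{proof}
The isomorphism $H_1(\St(n,I))\cong\g\otimes Q$ is induced by the
reduction of matrices modulo $I^2$, see \S~\ref{sec:main}. Thus
$H_1(\St(n,I))\map H_1(E(n,I_+,I))$ is injective, and our sequence is
the initial part of the five-term exact sequence. The last claim is
contained in Theorem~\ref{T1}.
\end{proof}

For commutative $I$ the subgroup $K_2(n,I)$ is central \cite{vdK77},
so that the third term is $K_2(n,I)$ itself. For $I=m\Z$ it is the
finite group
$$ K(m)=\ker\big(K_2(\Z[x]/(x^2-mx))\map K_2(\Z)\big),\qquad x\mapsto0, $$
and we arrive at the following answer.

\begin{The}\label{T3}
Let $n\ge5$, $m\ge2$ and $r=d(d-3)/2$.
\par\smallskip
{\rm i)} If $m$ is odd, then
$H_2(\Gamma(n,m))\cong(\Z/m)^{r}\oplus K(m)$.
\par\smallskip
{\rm ii)} If $m$ is even, then $H_2(\Gamma(n,m))$ has a subgroup with
quotient $K(m)$, which is isomorphic either to $(\Z/m)^r$ or to
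$(\Z/m)^{r-1}\oplus\Z/\frac m2$.
\par\smallskip
{\rm iii)} If $m$ is prime to $6$, then
$$ |K(m)|=\frac{m^3}{12}\prod_{p\mid m}\Big(1-\frac1{p^2}\Big)
=\frac{|\SL(2,\Z/m)|}{12}. $$
\end{The}

We do not know which of the two alternatives in ii) occurs. For
$m=p>3$, parts i) and iii), Theorem~\ref{B} and the universal
coefficient formula give $\dim H_2(\Gamma(n,p),\F_p)=r+1+d=\binom d2+1$.
Thus Theorem~\ref{C} holds for all $n\ge5$.

In the classical proof of Theorem~\ref{A} each generator is a
commutator, and so has a canonical lift to any central extension. In
the relative case this works only for the generators with parameters
in $I^2$. The lifts of the remaining generators have to be chosen, and
chosen coherently for all bases of $\Z^n$ at once. That such a choice
exists is the content of our Main Lemma, a statement about the quadric
$uv=0$ over $\Z$ in which the ring $I$ no longer appears. The same
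lemma describes the commutators of lifts of commuting generators.

In \S~\ref{sec:prelim} we fix the notation, give a presentation of
$\St(n,I)$ and state the Main Lemma, which is proved in
\S~\ref{sec:lemma}. In \S~\ref{sec:tensors} we apply it to the lattice
$T$, and in \S~\ref{sec:main} we prove Theorem~\ref{T1}. Then, in
\S~\ref{sec:congr}, we deduce Theorem~\ref{T3} and its analogue for
polynomial rings. The questions that remain open are collected in
\S~\ref{sec:final}.


\section{Notation and preliminary facts}\label{sec:prelim}

From now on $n\ge5$ and $G=\St(n,I)$.

\subsection{Notation}
We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. Let $V=\Z^n$ be
the lattice of columns, with base $e_1,\ldots,e_n$, and let $V^*$ be
the lattice of rows, with the dual base $e_1^*,\ldots,e_n^*$. For
$v\in V$ and $u\in V^*$ the product $uv$ is an integer, whereas $vu$
is a matrix; in particular, $e_{ij}=e_ie_j^*$. The annihilator in the
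dual lattice of a subset $X$ of $V$ or $V^*$ is denoted by $X^\perp$.
A {\it partial base\/} of a lattice is a non-empty subset of a base.
Put
\begin{align*}
\cZ&=\{(v,u)\in V\times V^*\mid uv=0\},\\
\cD&=\{(v,u,v',u')\mid uv=uv'=u'v=u'v'=0\}.
\end{align*}
A function on such a set is called additive in one of its variables if
the additivity relation holds whenever all its terms are defined.

A pairing of two lattices is {\it standard of rank\/} $k$ if in
suitable bases its matrix has $k$ diagonal entries 1 and all other
entries 0. We shall repeatedly use the following observation.
\par\smallskip
$(*)$ If $X\subseteq V$ and $Y\subseteq X^\perp$ are finite sets, then
the pairing between $Y^\perp$ and $X^\perp$ is standard of rank at
least $n-|X|-|Y|$.
\par\smallskip\noindent
Indeed, choose a base of $V$ such that $X$ spans rationally an initial
segment of it, while $Y$ spans rationally a final segment of the dual
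base. In particular, the pairing in $(*)$ is surjective whenever
$|X|+|Y|\le4$.

\subsection{Central extensions}
A relation $\prod[g_i,h_i]=1$ in a group $H$ determines a class in
$H_2(H)$. The class of the relation $[g,h]=1$ is denoted by
$g\wedge h$. It is alternating, and $h\mapsto g\wedge h$ is a
homomorphism on the centraliser of $g$. For abelian $H$ this
identifies $H_2(H)$ with $\Lambda^2H$.

A central extension of $H$ with kernel $A$ gives a homomorphism
$\chi:H_2(H)\map A$, which sends the class of the above relation to
the corresponding product of commutators of lifts. If $A$ is
divisible, then every $\chi$ arises in this way, and the extension
splits if and only if $\chi=0$. See \cite{Brown} for these facts.

\subsection{A presentation of the relative Steinberg group}
The group $\St(n,I_+)$ is the semi-direct product of $G$ and
$S=\St(n,\Z)$, and $G$ is generated by the $S$-conjugates of the
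elements $x_{ij}(a)$, $a\in I$. We use three facts from \cite{Milnor},
\S\S~5, 9, 10. The subgroup $U$ generated by the $x_{ij}(a)$ with
$i<j$ maps injectively to $\GL(n,I)$. The elements
$w_{ij}=x_{ij}(1)x_{ji}(-1)x_{ij}(1)$ permute the $x_{kl}(a)$, up to
the sign of $a$, as they do in the matrix group. The kernel of
$S\map\SL(n,\Z)$ is generated by $w_{34}^4$.

Let $(v,u)\in\cZ$, with $v$ and $u$ primitive. Choose $s\in S$ with
$se_1=v$, $e_2^*s^{-1}=u$, and put
$$ x(v,u;a)={}^sx_{12}(a),\qquad a\in I. $$
This does not depend on $s$. In fact, the stabiliser of $(e_1,e_2^*)$
in $S$ is generated by $w_{34}^4$ and by $x_{12}(1)$, $x_{1j}(1)$,
$x_{j2}(1)$, $x_{jk}(1)$, where $j,k\ge3$, and all these elements
commute with $x_{12}(a)$. Changing the sign of $v$ or $u$ changes the
sign of $a$. Hence the rule $x(kv,lu;a)=x(v,u;kla)$ defines $x(v,u;a)$
for all $(v,u)\in\cZ$. The image of this element in $\GL(n,I)$ is
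$1+vua$.

The next lemma is a variant of the presentations of van der Kallen
\cite{vdK77} and Tulenbaev \cite{Tulenbaev}, in which the vectors have
integer entries. See \cite{Voronetsky21} for another presentation of
relative Steinberg groups.

\begin{Lem}\label{L:pres}
The group $G$ is presented by the generators $x(v,u;a)$, where
$(v,u)\in\cZ$, $a\in I$, and the following relations.
\par\smallskip
{\rm(R1)} $x(v,u;a)$ takes sums to products in each of its three
arguments.
\par\smallskip
{\rm(R2)} $[x(v,u;a),x(v',u';b)]=x\big(v,u';(uv')ab\big)$, whenever
$u'v=0$.
\end{Lem}
\begin{proof}
The subgroup $U_k=\langle x_{ij}(a)\mid i\le k<j,\ a\in I\rangle$ is
normalised by $w_{1n}^2$ and by all $x_{pq}(1)$ with $p,q\le k$ or
$p,q>k$. These elements generate a group that is transitive on the
pairs of primitive vectors $v\in\langle e_1,\ldots,e_k\rangle$,
$u\in\langle e_{k+1}^*,\ldots,e_n^*\rangle$. Therefore
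$x(v,u;a)\in U_k$ for all $v,u$ in these two sublattices. It follows
that after a conjugation each of our relations involves only elements
of $U_1$ and $U_{n-1}$; in (R2) one moves $v$ to $\Z e_1$ and $u'$ to
$\Z e_n^*$. The relations hold for matrices, and so they hold in $U$.

Now let $H$ be the group with this presentation. It maps onto $G$, and
$S$ acts on it via $(v,u)\mapsto(sv,us^{-1})$. Put
$X_{ij}(a)=x(e_i,e_j^*;a)\in H$. For distinct $i,j,l$ and $k\in\Z$,
relations (R1), (R2) give in $H\rtimes S$
\begin{gather*}
[x_{ij}(k),X_{jl}(b)]=X_{il}(kb),\qquad
[X_{ij}(a),x_{jl}(k)]=X_{il}(ka),\\
[X_{ij}(a),X_{jl}(b)]=X_{il}(ab).
\end{gather*}
Moreover, $X_{pq}(b)$ commutes with $X_{ij}(a)$ and $x_{ij}(k)$ when
$p\ne j$, $q\ne i$. Hence $x_{ij}(k+a)\mapsto X_{ij}(a)x_{ij}(k)$
defines a homomorphism $\St(n,I_+)\map H\rtimes S$. Its composition
with $H\map G$ fixes the generators of $H$ with $v$, $u$ primitive,
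and these generate $H$. Thus $H\map G$ is injective.
\end{proof}

We call $x(v,u;a)$ and $x(v',u';b)$ {\it orthogonal\/} if
$(v,u,v',u')\in\cD$. By (R2), orthogonal generators commute.

\subsection{Biadditive functions}
If $\{w,y,z\}$ is a partial base of a lattice, then in the dual
lattice
\begin{equation}\label{eq:perp}
w^\perp=\{w,y\}^\perp+\{w,z\}^\perp.
\end{equation}
This equality will be used in conjunction with the following lemma.

\begin{Lem}\label{L:staudt}
Let $X$ be a lattice with base $f_1,\ldots,f_k$, where $k\ge3$, and
let $\cG\subseteq X$ be closed under multiplication by integers.
Assume that $w\in\cG$ whenever there is a partial base $\{w,y,z\}$
with $y,\,w-y,\,z,\,w-z\in\cG$. If $\cG$ contains all $f_i$ and all
$f_1+f_i$, then $\cG=X$.
\end{Lem}
\begin{proof}
For distinct $i,j,l$ we apply the assumption to the following triples.
$$ \begin{array}{c|cccc}
w & f_i+f_j+f_l & f_i+f_j & f_i-f_j & f_i+2f_j\\ \hline
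y & f_i & f_i & f_i & f_j\\
z & f_j & -f_l & f_i+f_l & f_j-f_l
\end{array} $$
The first two columns with $l=1$ show that $\cG$ contains all
$f_i+f_j$. Call a base {\it good\/} if $\cG$ contains its vectors and
their pairwise sums. For a good base the first, third and fourth
columns show in turn that $\cG$ contains $f_i+f_j+f_l$, $f_i-f_j$ and
$f_i+2f_j$. Hence a good base remains good when $f_i$ is replaced by
$-f_i$ or by $f_i+f_j$. Therefore all bases are good, and $\cG=X$.
\end{proof}

\begin{Lem}\label{L:biadd}
Let $X$, $Y$ be lattices with a standard pairing $(x,y)\mapsto yx$ of
rank $k$, and let $A$ be an abelian group.
\par\smallskip
{\rm i)} If $k\ge1$, then a bilinear map $X\times Y\map A$ that
vanishes on the pairs with $yx=0$ has the form
$(x,y)\mapsto(yx)\alpha$ for a unique $\alpha\in A$.
\par\smallskip
{\rm ii)} If $k\ge3$, then every biadditive function $f$ on the pairs
with $yx=0$, with values in $A$, extends to a bilinear map on
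$X\times Y$.
\par\smallskip\noindent
In particular, biadditive functions $\cZ\map A$ correspond bijectively
to homomorphisms $\lambda:\g\map A$, via $f(v,u)=\lambda(vu)$.
\end{Lem}
\begin{proof}
Write $X=X_0\oplus X_1$, $Y=Y_0\oplus Y_1$, where $X_1,Y_1$ are the
radicals. Then
$f(x_0+x_1,y_0+y_1)=f(x_0,y_0)+f(x_0,y_1)+f(x_1,y_0+y_1)$, and the last
two terms are bilinear. So we may assume that $Y=X^*$, with dual bases
$f_i$, $f_i^*$.

The kernel of $X\otimes Y\map\Z$ has a base consisting of the tensors
$f_i\otimes f_j^*$, $i\ne j$, and
$(f_1+f_i)\otimes(f_1^*-f_i^*)$, $i\ne1$. This proves i). In ii),
subtract a bilinear map so that $f$ vanishes on the corresponding
pairs. Then the set $\cG$ of those $x$ for which $f(x,-)$ is zero on
$x^\perp$ contains all $f_i$ and $f_1+f_i$. By \eqref{eq:perp} it
satisfies the assumptions of Lemma~\ref{L:staudt}. Thus $f=0$.
\end{proof}

\subsection{Biextensions}
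We borrow the following notion from \cite{SGA7}, Expos\'e VII. A
{\it biextension\/} of $\cZ$ by an abelian group $A$ is a family of
$A$-torsors $\cE(v,u)$, $(v,u)\in\cZ$, with two partial additions
$$ \cE(v,u)\times\cE(v',u)\map\cE(v+v',u),\qquad
\cE(v,u)\times\cE(v,u')\map\cE(v,u+u'), $$
subject to two conditions. First, for fixed $u$ the first addition
makes the union of the torsors $\cE(v,u)$ an abelian extension of
$u^\perp$ by $A$, and similarly for fixed $v$ and the second addition.
Second, if $(v,u,v',u')\in\cD$, then the two ways of adding four
elements of $\cE(v,u)$, $\cE(v,u')$, $\cE(v',u)$, $\cE(v',u')$ give
the same element of $\cE(v+v',u+u')$.

\begin{Mainlem}
Let $n\ge5$. Then every biextension of $\cZ$ has a section
$s(v,u)\in\cE(v,u)$ that is additive in both variables.
\end{Mainlem}

Its proof uses the following theorem of Maazen \cite{Maazen}.

\begin{Known}\label{D}
The simplicial complex of partial bases of a lattice of rank $k$ is
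$(k-2)$-connected.
\end{Known}


\section{Proof of Main Lemma}\label{sec:lemma}

By a {\it section over\/} a subset $P\subseteq V$ we mean a family
$s(v,u)\in\cE(v,u)$, where $v\in P$, $u\in v^\perp$, that is additive
in both variables. For a primitive $\ell\in V^*$ and for a partial
base $\{\ell,\ell'\}$ of $V^*$ put
\begin{align*}
P(\ell)&=\{v\mid \ell v\in\{0,1\}\},\\
P(\ell,\ell')&=\{v\mid(\ell v,\ell'v)\in\{(0,0),(1,0),(0,1)\}\}.
\end{align*}
We construct a section over each $P(\ell)$, compare these sections on
the sets $P(\ell,\ell')$, and then glue them.

\step First, we show that there is a section over $P(\ell)$. We may
assume that $\ell=e_n^*$. Put $e=e_n$,
$H=\langle e_1,\ldots,e_{n-1}\rangle$ and
$H^*=\langle e_1^*,\ldots,e_{n-1}^*\rangle$, so that
$P(\ell)=H\cup(e+H)$.

Since $v^\perp$ is free, we can choose elements
$\sigma(v,u)\in\cE(v,u)$ that are additive in $u$. The function
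$$ c(v,v';u)=\sigma(v,u)+\sigma(v',u)-\sigma(v+v',u)\in A $$
is additive in $u$, symmetric in $v,v'$, and satisfies
\begin{equation}\label{eq:cocycle}
c(v,v';u)+c(v+v',v'';u)=c(v,v'+v'';u)+c(v',v'';u).
\end{equation}
We look for a section of the form $\sigma+f$, where $f$ is additive in
$u$ and
\begin{equation}\label{eq:solve}
f(v+v';u)=f(v;u)+f(v';u)+c(v,v';u).
\end{equation}
For one fixed $u$, equation \eqref{eq:solve} is solvable on any
sublattice of $u^\perp$, since abelian extensions of a lattice split.
Let $g$ be a solution on $H$ for $u=\ell$. Adding $(ue)g(w)$ to
$\sigma(w,u)$ for $w\in H$, we achieve that
\begin{equation}\label{eq:norm}
c(w,w';\ell)=0\qquad\text{for all }w,w'\in H.
\end{equation}

For $p\in H$ and $u\in H^*$ put $u_p=u-(up)\ell$. Then $u\mapsto u_p$
identifies $H^*$ with $(e+p)^\perp$. Let $F(p;u)\in A$ be any function
on $H\times H^*$ that is additive in $u$. For $p,w\in H$ and
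$u\in H^*$ with $uw=0$ define
$$ \varphi(p,w;u)=F(p+w;u)-F(p;u)-c(e+p,w;u_p). $$
If $uw=uw'=0$, then \eqref{eq:cocycle} and \eqref{eq:norm} give
\begin{equation}\label{eq:phi}
\varphi(p,w+w';u)=\varphi(p,w;u)+\varphi(p+w,w';u)+c(w,w';u).
\end{equation}
Let $\cG$ be the set of those $w\in H$ for which $\varphi(p,w;-)$ does
not depend on $p$. If $\cG=H$, then the formulas
$$ f(e+p;u_p)=F(p;u),\qquad f(w;u+k\ell)=\varphi(0,w;u) $$
define a solution of \eqref{eq:solve} on $P(\ell)$. Indeed, for the
pairs $(e+p,w)$ this is the definition of $\varphi$, and for the pairs
$(w,w')$ it follows from \eqref{eq:norm} and \eqref{eq:phi}.

Next, $\varphi(p,0;u)=-c(0,0;u)$, so that $0\in\cG$. By \eqref{eq:phi}
and \eqref{eq:perp}, the set $\cG$ is closed under multiplication by
integers and has the closure property of Lemma~\ref{L:staudt}. It
remains to choose $F$ in such a way that $\cG$ contains all $e_i$ and
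$e_i+e_j$, where $i,j<n$.

For $j<n$ let $H_j=\{w\in H\mid e_j^*w=0\}$, and let $s_j:H_j\map A$
solve \eqref{eq:solve} for $u=e_j^*$. Take arbitrary functions
$\gamma_j:\Z\map A$ and define $F$ by
$$ F(ke_j+w;e_j^*)=\gamma_j(k)+s_j(w)+c(e+ke_j,w;e_j^*-k\ell),
\qquad w\in H_j. $$
By \eqref{eq:cocycle} and \eqref{eq:norm} one has
$\varphi(p,w;e_j^*)=s_j(w)$ for all $p\in H$, $w\in H_j$. Therefore
$e_i\in\cG$, and $e_i+e_j\in\cG$ if and only if the function
$$ g_{ij}(p)=\varphi(p,e_i+e_j;e_i^*-e_j^*) $$
is constant. Clearly, $g_{ji}=-g_{ij}$. We write $\equiv$ for equality
of functions of $p$ up to a constant.

Let $i,j,l<n$ be distinct. Apply \eqref{eq:phi} with $u=e_i^*-e_j^*$
to the vectors $e_i+e_j$ and $e_l$, in both orders. Since $e_l\in\cG$
and $c$ is symmetric, we obtain
$$ g_{ij}(p+e_l)=g_{ij}(p),\qquad
g_{ij}(p)\equiv\varphi(p,e_i+e_j+e_l;e_i^*-e_j^*). $$
Thus $g_{ij}$ depends only on the coordinates $p_i$ and $p_j$. Since
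$\varphi$ is additive in $u$, we also have
$g_{ij}+g_{jl}+g_{li}\equiv0$. Substituting $p=ke_i$, we see that
$a_i(k)=g_{ij}(ke_i)-g_{ij}(0)$ does not depend on $j$. Substituting
$p=p_ie_i+p_je_j$, we get
$$ g_{ij}(p)\equiv a_i(p_i)-a_j(p_j). $$
Now add to each $\gamma_i$ a function $\delta_i$ such that
$\delta_i(k+1)-\delta_i(k)=-a_i(k)$ for all $k\in\Z$. This subtracts
$a_i(p_i)-a_j(p_j)$ from $g_{ij}$, so that all $g_{ij}$ become
constant, as required.

\step Next, we show that the difference $h$ of two sections over
$P(\ell,\ell')$ has the form $h(v,u)=\lambda(vu)$ with
$\lambda\in\Hom(\g,A)$. Let $\ell=e_n^*$, $\ell'=e_{n-1}^*$ and
$L=\langle e_1,\ldots,e_{n-2}\rangle$. Since $n-2\ge3$, by
Lemma~\ref{L:biadd} we can subtract a bilinear map and assume that
$h(v,u)=0$ for $v\in L$.

For $p\in L$ and $u\in H^*$ put $D(p;u)=h(e_n+p,u_p)$. Then
$D(p+w;u)=D(p;u)$ whenever $w\in L$, $uw=0$. Hence $D(p;e_{n-1}^*)$ is
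constant, and $D(p;e_j^*)=D_j(p_j)$ depends only on $p_j$ for
$j\le n-2$. Taking $w=e_i+e_j$ and $u=e_i^*-e_j^*$, we get
$$ D_i(p_i+1)-D_i(p_i)=D_j(p_j+1)-D_j(p_j) $$
for all $p$. So all these differences are equal to the same
$\alpha\in A$, and $D(p;u)=D(0;u)+(up)\alpha$. This means that on
$e_n+L$ the function $h$ agrees with the bilinear map that takes the
values $D(0;e_j^*)$ at $(e_n,e_j^*)$ for $j<n$, the value $-\alpha$ at
$(e_n,e_n^*)$, and vanishes when its first argument lies in $H$. The
coset $e_{n-1}+L$ is treated in the same way, and the sum of the two
bilinear maps agrees with $h$ on $P(\ell,\ell')$.

\step Finally, choose a section $s_\ell$ over $P(\ell)$ for every
primitive $\ell$. By the previous step,
$s_\ell(v,u)-s_{\ell'}(v,u)=\lambda_{\ell\ell'}(vu)$ on
$P(\ell,\ell')$. Let $\{\ell,\ell',\ell''\}$ be a partial base, say
$\{e_n^*,e_{n-1}^*,e_{n-2}^*\}$. The three sets $P(\ell,\ell')$,
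$P(\ell',\ell'')$, $P(\ell,\ell'')$ all contain the vectors $v=e_i$
and $v=e_1+e_i$, and the matrices $vu$ with such $v$ and
$u\in v^\perp$ span $\g$. Therefore the $\lambda_{\ell\ell'}$ are
uniquely determined, and they form a 1-cocycle on the complex of
partial bases of $V^*$.

By Theorem~\ref{D} this cocycle is a coboundary. After correcting each
$s_\ell$ by an element of $\Hom(\g,A)$, we may assume that all
$\lambda_{\ell\ell'}$ are zero. For $v\in V$ the complex of partial
bases of $v^\perp$ is a connected subcomplex. Hence
$s(v,u)=s_\ell(v,u)$ does not depend on the choice of a primitive
$\ell\in v^\perp$. Any two vectors are annihilated by a common
primitive $\ell$, so that $s$ is additive in both variables. The Main
Lemma is proved.


\section{Traceless tensors}\label{sec:tensors}

For $(v,u,v',u')\in\cD$ the tensor $vu\otimes v'u'$ belongs to $T$. It
turns out that there are no relations among these tensors except for
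the obvious ones.

\begin{Lem}\label{L:T}
The abelian group $T$ is generated by the tensors $vu\otimes v'u'$,
where $(v,u,v',u')\in\cD$, and the relations of additivity in each of
the four variables are defining relations.
\end{Lem}
\begin{proof}
Let $\beta:\cD\map A$ be additive in each variable. We extend $\beta$
to a 4-linear map by removing the four equations of $\cD$ one at a
time.

\step For $(v,u)\in\cZ$ let $\cE(v,u)$ be the set of bilinear maps in
$(v',u')\in u^\perp\times v^\perp$ that agree with $\beta(v,u,-,-)$
when $u'v'=0$. By $(*)$ and Lemma~\ref{L:biadd} this is an $A$-torsor.
The sum of elements of $\cE(v_1,u)$ and $\cE(v_2,u)$ is a bilinear map
on $u^\perp\times\{v_1,v_2\}^\perp$. By Lemma~\ref{L:biadd}~i) it is
the restriction of a unique element of $\cE(v_1+v_2,u)$. This defines
the first addition, and the second one is defined symmetrically.

Each axiom of a biextension involves sets $X$ of columns and $Y$ of
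rows with $|X|+|Y|\le4$. It holds after restriction to
$Y^\perp\times X^\perp$, and by $(*)$ this restriction is injective on
the torsors involved. So the Main Lemma applies. It gives an extension
of $\beta$ to the set $uv=uv'=u'v=0$ that is additive in each
variable.

\step In the same way we remove the equation $uv'=0$. This time the
torsor is attached to $(v,u')\in\cZ$, and it consists of bilinear maps
in $(v',u)\in V\times v^\perp$.

\step Now $v'$ is unrestricted, and we regard $\beta$ as a function of
$v,u,u'$ with values in $\Hom(V,A)$. To remove the equation $uv=0$,
attach to $u'\in V^*$ the torsor of bilinear maps in
$(v,u)\in u'^\perp\times V^*$ that extend $\beta$. As above, these
torsors form an abelian extension of $V^*$, and such an extension
splits.

\step The last equation $u'v=0$ is removed by Lemma~\ref{L:biadd}~ii),
applied to functions with values in $\Hom(V\otimes V^*,A)$.
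\par\smallskip
Let $\widetilde T$ be the group with the stated presentation. Taking
$A=\widetilde T$, we see that $\widetilde T\map\gl\otimes\gl$ is
injective. Its image lies in $T$. To prove that the image equals $T$,
it suffices to show that every 4-linear map $B$ vanishing on $\cD$
factors through $\pi$.

By Lemma~\ref{L:biadd}~i), for $(v,u)\in\cZ$ one has
$B=(u'v')\alpha(v,u)$ on $u^\perp\times v^\perp$. By $(*)$ the
function $\alpha$ is biadditive, and so it extends to a bilinear map.
Subtracting $(u'v')\alpha(v,u)$, we may assume that $B$ vanishes when
$uv=uv'=u'v=0$. Following the other three steps, we subtract in turn
maps of the form $(uv')\alpha(v,u')$, $(uv)\alpha(v',u')$ and
$(u'v)\alpha(v',u)$, and arrive at $B=0$. All four subtracted maps
factor through $\pi$.
\end{proof}

Let $\tau$ be the transposition of the factors in $\gl\otimes\gl$. Put
$W=W(\Z)$, the image of $T$ in $\Lambda^2\g$, and let $W'$ be the
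kernel of the Lie bracket $\Lambda^2\g\map\g$. The bracket is
surjective, so that $\Lambda^2\g\cong W'\oplus\g$ and $W'$ has rank
$\binom d2-d=d(d-3)/2$.

\begin{Lem}\label{L:W}
{\rm i)} The kernel of $T\map W$ is generated by the elements
$z+\tau z$, where $z\in T$, and $vu\otimes vu$, where $(v,u)\in\cZ$.
\par\smallskip
{\rm ii)} $W$ is a subgroup of index $2$ in $W'$.
\end{Lem}
\begin{proof}
The map $\pi$ commutes with conjugation, the conjugates of $e_{12}$
span $\g$, and
$$ \pi(e_{33}\otimes e_{12})=(e_{12},0,0,0),\qquad
\pi(e_{13}\otimes e_{32})=(0,0,e_{12},0). $$
Hence the image of $\pi$ contains $\g\oplus0\oplus\g\oplus0$.

i) The kernel consists of the symmetric tensors $z\in T$. Modulo
$(1+\tau)(\gl\otimes\gl)$ the expression $x\otimes x$ is additive in
$x$ and depends only on $x$ modulo $2\gl$, and $z$ is congruent to
some $x\otimes x$. Applying $\tr\otimes\tr$, we see that $\tr x$ is
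even, so that we can take $x\in\g$. Thus, after subtracting elements
$vu\otimes vu$, we may assume that $z=y+\tau y$.

Let $\pi(y)=(c_1,c_2,c_3,c_4)$. Then $\pi(\tau y)=(c_2,c_1,c_4,c_3)$,
whence $c_2=-c_1$ and $c_4=-c_3$. On the other hand, $\tr c_1=\tr c_2$
and $\tr c_3=\tr c_4$. Therefore $c_1,c_3\in\g$, and there is $y'$
with $\pi(y')=(c_1,0,c_3,0)$. The tensor $y''=y-y'+\tau y'$ lies in
$T$, and $z=y''+\tau y''$.

ii) A tensor $z\in\g\otimes\g$ represents an element of $W'$ if and
only if $\pi(z)=(0,0,c,c)$ for some $c$. For symmetric $z$ the trace
of $c$ is even, since $\tr(x^2)\equiv(\tr x)^2\pmod 2$. All matrices
$c$ of even trace occur in this way, as one sees from the conjugates
of $(1+\tau)(e_{13}\otimes e_{32})$ and from
$(1+\tau)(e_{12}\otimes e_{21})$. So $W$ is the kernel of the map
$W'\map\Z/2$ given by $\tr c$. This map is non-zero on
$e_{12}\wedge e_{21}+e_{23}\wedge e_{32}+e_{31}\wedge e_{13}$.
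\end{proof}

It follows that for $m\ge1$ the kernel of the natural map
\begin{equation}\label{eq:Wm}
W/mW\map W(\Z/m)\le\Lambda^2\g/m\Lambda^2\g
\end{equation}
is trivial when $m$ is odd, and equals $mW'/mW\cong\Z/2$ when $m$ is
even.


\section{Proof of Theorem~\ref{T1}}\label{sec:main}

The rule $1+z\mapsto z\bmod I^2$ is a homomorphism
$\GL(n,I)\map\gl\otimes Q$, which maps $G$ onto $\g\otimes Q$. By
Lemma~\ref{L:pres}, a homomorphism from $G$ to an abelian group is
given by a function of $(v,u;a)$ that is additive in each variable and
vanishes for $a\in I^2$. By Lemma~\ref{L:biadd} it factors through
$\g\otimes Q$. Thus $H_1(G)\cong\g\otimes Q$. In degree two the same
homomorphism induces a map
$$ \eta:H_2(\GL(n,I))\map\Lambda^2(\gl\otimes Q), $$
and $\Lambda^2(\g\otimes Q)$ is a direct summand of its target. We
keep the notation $\eta$ for its composition with the map from
$H_2(G)$.

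Let $C\le H_2(G)$ be generated by the classes
$x(v,u;a)\wedge x(v',u';b)$ of pairs of orthogonal generators, and let
$\Theta=C\cap\ker\eta$. We first describe $C$, and then $H_2(G)/C$.

\step By (R1), the class $x(v,u;a)\wedge x(v',u';b)$ is additive in
each of its six variables. It vanishes if $a\in I^2$. Indeed, by $(*)$
there are $p\in\{v,v'\}^\perp$ and $q\in\{u,u'\}^\perp$ with $pq=1$.
Then $x(v,u;a_1a_2)$ is the commutator of $x(v,p;a_1)$ and
$x(q,u;a_2)$, and both these elements centralise $x(v',u';b)$. The
same holds for $b\in I^2$. Hence Lemma~\ref{L:T} gives a surjection
\begin{equation}\label{eq:C}
T\otimes Q\otimes Q\map C.
\end{equation}
Its composition with $\eta$ is the map used in the definition of
$W(Q)$. Therefore $C/\Theta\cong W(Q)$.

Take an element of $\Theta$ and lift it to $T\otimes Q\otimes Q$.
There is a finitely generated subgroup $Q_0\le Q$ such that this lift
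comes from an element of $T\otimes Q_0\otimes Q_0$ with zero image in
$\Lambda^2(\g\otimes Q_0)$. Write $Q_0=\bigoplus\Z a_i$, where
$\Z a_i\cong\Z/m_i$ and $m_i\ge0$. The map \eqref{eq:C} kills the
elements $z\otimes a\otimes b+\tau z\otimes b\otimes a$ and
$vu\otimes vu\otimes a\otimes a$. So, by Lemma~\ref{L:W}~i), on
$T\otimes Q_0\otimes Q_0$ it factors through
\begin{equation}\label{eq:sum}
\bigoplus_{i<j}\big(T\otimes\Z a_i\otimes\Z a_j\big)\ \oplus\
\bigoplus_i W/m_iW.
\end{equation}
The group $\Lambda^2(\g\otimes Q_0)$ decomposes in the same way, with
$\g\otimes\g$ in place of $T$ and $\Lambda^2\g$ in place of $W$. Since
$T$ is a direct summand of $\g\otimes\g$, the map from \eqref{eq:sum}
to $\Lambda^2(\g\otimes Q_0)$ is injective on the summands of the
first kind. By \eqref{eq:Wm}, its kernel is a sum of copies of $\Z/2$,
one for each non-zero even $m_i$. Thus $2\Theta=0$, and $\Theta=0$ if
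$Q$ has no elements of order 2.

\step Now let $A=\Q/\Z$, let $\chi:H_2(G)\map A$ vanish on $C$, and
let $\widetilde G$ be the corresponding central extension of $G$. In
$\widetilde G$ the lifts of orthogonal generators commute. We repeat
the argument of Kervaire and Steinberg as far as it goes. Throughout
this step, a commutator of elements of $G$ stands for the commutator
of their lifts.

Fix $(v,u)\in\cZ$ and consider the elements
$$ [x(v,p;a),x(q,u;b)]\in\widetilde G,\qquad p\in v^\perp,\
q\in u^\perp,\ a,b\in I. $$
They are lifts of $x(v,u;(pq)ab)$. Hence they commute with each other
and with all lifts of $x(v,p';a')$ and $x(q',u;b')$. The identities
$[xy,z]={}^x[y,z]\cdot[x,z]$ and $[x,yz]=[x,y]\cdot{}^y[x,z]$ now show
that they are additive in each of $p,q,a,b$. They are trivial when
$pq=0$. By Lemma~\ref{L:biadd}~i) there is an element $X(v,u;a,b)$,
additive in $a$ and $b$, such that
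\begin{equation}\label{eq:X}
[x(v,p;a),x(q,u;b)]=X(v,u;a,b)^{pq}.
\end{equation}
Choosing $p\in\{v,v'\}^\perp$ and $q\in u^\perp$ with $pq=1$, we see
from the same identities that $X$ is additive in $v$. Symmetrically,
it is additive in $u$.

Further, choose $p_1,p_2\in v^\perp$ and $q_1,q_2\in u^\perp$ with
$p_iq_j=\delta_{ij}$. Let $g,h,k$ be lifts of $x(v,p_1;a)$,
$x(q_1,p_2;b)$, $x(q_2,u;c)$. Then $[g,h]$ and $[h,k]$ are lifts of
$x(v,p_2;ab)$ and $x(q_1,u;bc)$, so that they commute. Also, $g$
commutes with $k$. Therefore
$$ {}^g[h,k]=\big[[g,h]h,k\big]=[h,k]\cdot\big[[g,h],k\big]. $$
The two factors on the right commute, whence
$[g,[h,k]]=[[g,h],k]$. In other words,
$X(v,u;a,bc)=X(v,u;ab,c)$. Thus $X$ defines a homomorphism
$$ X(v,u;-):I\otimes_I I\map\widetilde G. $$

For $t=\sum a_i\otimes b_i\in\ft(I)$ and $pq=1$ the relation
$\prod[x(v,p;a_i),x(q,u;b_i)]=1$ holds in $G$. Let
$\xi(v,u;t)\in H_2(G)$ be its class. By \eqref{eq:X} we have
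$\chi(\xi(v,u;t))=X(v,u;t)$. The characters $\chi$ under consideration
separate the elements of $H_2(G)/C$. Hence modulo $C$ the class
$\xi(v,u;t)$ is independent of all choices and additive in $v$, $u$
and $t$. By Lemma~\ref{L:biadd} we get a homomorphism
$$ \xi:\g\otimes\ft(I)\map H_2(G)/C. $$

\step We claim that $\xi$ is surjective. Assume that $\chi$ vanishes
also on its image. We have to show that $\widetilde G$ splits. Now
$X(v,u;-)$ is trivial on $\ft(I)$, and so it is a homomorphism defined
on $I^2$. Let $\cE(v,u)$ be the set of homomorphisms
$s:I\map\widetilde G$ such that $s(a)$ is a lift of $x(v,u;a)$ and
$s(ab)=X(v,u;a,b)$ for all $a,b\in I$.

The pull-back of $\widetilde G$ along $x(v,u;-)$ is an abelian
extension of $I$ by $A$, and $X$ is a section of it over $I^2$. Since
$A$ is divisible, this section extends to $I$. Thus $\cE(v,u)$ is
non-empty, and is a torsor under $\Hom(Q,A)$. Recall that lifts of
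orthogonal generators commute and that $X$ is additive in $v$ and $u$.
Therefore pointwise multiplication makes $\cE$ a biextension of $\cZ$
by $\Hom(Q,A)$.

By the Main Lemma, there are lifts $\tilde x(v,u;a)$ of the generators
that satisfy (R1) and the equalities $\tilde x(v,u;ab)=X(v,u;a,b)$. By
\eqref{eq:X} they satisfy (R2) as well. So $\widetilde G$ splits by
Lemma~\ref{L:pres}, and $\chi=0$.

\step It remains to prove that $\xi$ is injective. Write $I=F/\fr$,
where $F$ is a free ring without 1, and put
$$ F'=F/(F\fr+\fr F),\qquad M=\fr/(F\fr+\fr F). $$
Multiplication identifies $F\otimes_FF$ with $F^2$. Hence
$I\otimes_I I=F^2/(F\fr+\fr F)$, and $\ft(I)$ is a subgroup of $M$.
Since $F'M=MF'=0$, the map $\GL(n,F')\map\GL(n,I)$ is a central
extension with kernel $\gl\otimes M$. It gives a homomorphism
$$ \rho:H_2(\GL(n,I))\map\gl\otimes M. $$
The image of $x(v,u;a)$ lifts to the matrix $1+vu\tilde a$, where
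$\tilde a\in F'$ is a lift of $a$. For orthogonal generators these
matrices commute, so that $\rho$ kills $C$. The matrix form of (R2)
shows that $\rho(\xi(v,u;t))=vu\otimes t$. Thus $\rho\circ\xi$ is the
natural map $\g\otimes\ft(I)\map\gl\otimes M$. It is injective, since
$\g$ is a direct summand of the lattice $\gl$.
\par\smallskip
We have proved that $\xi$ is an isomorphism and that $C$ is the kernel
of $\rho$ on $H_2(G)$. So $\Theta$ is the intersection of the kernels
of $\rho$ and $\eta$. Both these maps factor through $H_2(\GL(n,I))$,
which gives the last claim of Theorem~\ref{T1}.


\section{Congruence subgroups}\label{sec:congr}

In this section we specialise Theorem~\ref{T2} to two families of
rings for which $K_2(n,I)$ is understood.

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $I=m\Z$ and $\Gamma=\Gamma(n,m)$. The ring
$D=I_+\cong\Z[x]/(x^2-mx)$ is Noetherian of dimension one. For such
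rings the unstable $K_2$ in degree $n\ge4$ coincides with the stable
one, see \cite{vdK76,ST}. So $K_2(n,I)=K(m)$, and this subgroup is
central. The group $I\otimes_I I$ is cyclic and maps onto
$m^2\Z\cong\Z$, whence $\ft(I)=0$ and $H_2(G)=C$. Theorem~\ref{T2}
gives an exact sequence
$$ 0\map B\map H_2(\Gamma)\map K(m)\map0, $$
where $B$ is the image of $C$. By \eqref{eq:sum} with $Q_0=Q=\Z/m$,
there are surjections
$$ W/mW\map B\stackrel{\eta}{\map}W(\Z/m), $$
whose composition is \eqref{eq:Wm}. For even $m$ it follows that $B$
is isomorphic to $W/mW$ or to $W/mW'$. By Lemma~\ref{L:W}~ii) this
proves part ii).

For odd $m$ we get $B\cong W(\Z/m)=W'/mW'\cong(\Z/m)^r$. Consider the
central extension $\Gamma/\Gamma(n,m^3)$ of
$\Gamma/\Gamma(n,m^2)=\g/m\g$. Its commutator map is the Lie bracket
modulo $m$, and its pull-back to $\Gamma$ splits. So $\eta$ maps the
whole of $H_2(\Gamma)$ into the kernel $W'/mW'$ of this bracket. Thus
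$\eta$ gives a retraction of $H_2(\Gamma)$ onto $B$, which proves
part i).

The ideals $(x)$ and $(x-m)$ of $D$ have zero intersection. By the
theorem of Guin-Wal\'ery, Loday and Keune \cite{GL,Keune}, the
birelative $K_2$ of this pair is $(x)\otimes_D(x-m)\cong\Z/m$, and
there is an exact sequence
$$ K_3(\Z,m\Z)\map\Z/m\map K(m)\map K_2(\Z,m\Z)\map0. $$
We combine it with the exact sequence of the ideal $m\Z$,
\begin{multline*}
K_4(\Z/m)\map K_3(\Z,m\Z)\map K_3(\Z)\map K_3(\Z/m)\\
\map K_2(\Z,m\Z)\map K_2(\Z)\map K_2(\Z/m).
\end{multline*}
In particular, $K(m)$ is finite. Now let $m$ be prime to 6. We use the
following known facts, in which $p\ge5$ is a prime.
\par\smallskip
$\bullet$ $K_2(\Z/p^k)=K_4(\Z/p^k)=0$, and $K_3(\Z/p^k)$ is an
extension of $K_3(\F_p)\cong\Z/(p^2-1)$ by a group of order
$p^{2k-2}$. This follows from \cite{Angeltveit}, Theorem~C, and
Quillen's calculation for finite fields.
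\par\smallskip
$\bullet$ $K_2(\Z)\cong\Z/2$ and $K_3(\Z)\cong\Z/48$, see
\cite{Milnor,LS48}.
\par\smallskip
$\bullet$ The image of $K_3(\Z)$ in $K_3(\F_p)$ has order 24. Indeed,
the $e$-invariant maps $K_3(\Z)=K_3(\Q)$ onto
$H^0(\Q,\mu(2))\cong\Z/24$, it is compatible with reduction modulo
$p$, and this group embeds into $H^0(\F_p,\mu(2))=K_3(\F_p)$. See
\cite{Weibel}, Chapter~VI, \S\S~1, 2, 5.
\par\smallskip\noindent
So the image of $K_3(\Z)$ in $K_3(\Z/m)$ has order 24. The second
sequence shows that $K_3(\Z,m\Z)$ has order 2 and that
$$ |K_2(\Z,m\Z)|=2\cdot\frac{|K_3(\Z/m)|}{24}
=\frac{m^2}{12}\prod_{p\mid m}\Big(1-\frac1{p^2}\Big). $$
Since $m$ is odd, the map $K_3(\Z,m\Z)\map\Z/m$ is zero. Hence
$|K(m)|=m\,|K_2(\Z,m\Z)|$, which is part iii).
\end{proof}

The second family consists of congruence subgroups of infinite index.
Here the term $\ft(I)$ does contribute.

\begin{The}\label{T4}
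Let $n\ge5$ and let $\Gamma$ be the kernel of the evaluation at zero
$\SL(n,\Z[x_1,\ldots,x_k])\map\SL(n,\Z)$. Then $H_2(\Gamma)$ is a free
abelian group of rank
$$ k\,\frac{d(d-3)}2+\binom k2(d^2-d-1). $$
\end{The}
\begin{proof}
Let $I=(x_1,\ldots,x_k)$, so that $I_+=\Z[x_1,\ldots,x_k]$. The group
$\SL(n,I_+)$ is generated by elementary matrices for $n\ge3$ by Suslin
\cite{Suslin77}, and the unstable $K_2$ of $I_+$ equals $K_2(\Z)$ for
$n\ge5$ by Tulenbaev \cite{Tulenbaev}. Hence $\Gamma\cong\St(n,I)$. We
have $Q=\Z^k$ and, from the Koszul complex,
$\ft(I)\cong\Lambda^2\Z^k$. By \eqref{eq:sum}, the group $C$ is the
sum of $k$ copies of $W$ and $\binom k2$ copies of $T$. The image of
$\g\otimes\g$ under $\pi$ consists of the quadruples $(0,0,c,c')$ with
$\tr c=\tr c'$, so that $T$ has rank $d^2-2d-1$. It remains to add the
rank $\binom k2d$ of $\g\otimes\ft(I)$.
\end{proof}


\section{Final remarks}\label{sec:final}

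Our calculation is incomplete at the prime 2. We have bounded the
subgroup $\Theta$, but have not determined it when $I/I^2$ has
2-torsion. Accordingly, for even $m$ we know the order of
$H_2(\Gamma(n,m))/K(m)$, understood as the ratio of the two orders,
only up to a factor of 2, and we do not know whether the extension in
Theorem~\ref{T3}~ii) splits. Nor have we evaluated $|K(m)|$ when $m$
is divisible by 2 or 3. For $m$ prime to 6 the number
$|\SL(2,\Z/m)|/12$ is the negative of the Euler characteristic of
$\Gamma(2,m)$. It would be interesting to have a direct explanation of
this equality.

In the absolute case, the Schur multipliers of Steinberg groups of all
types over commutative rings were studied by van der Kallen and Stein
\cite{vdKS}. Recently Voronetsky \cite{Voronetsky25} calculated them
for root graded and locally isotropic Steinberg groups. These works
also describe the exceptional multipliers in small ranks, whose
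relative versions we have not considered.

The natural next step is to extend Theorem~\ref{T1} to other root
systems. The commutator calculation of \S~\ref{sec:main} should have a
counterpart there. What is missing is an analogue of the Main Lemma,
with $\cZ$ replaced by the set of long root elements of the Chevalley
algebra over $\Z$. The symplectic case would give the Schur
multipliers of the congruence subgroups of $\operatorname{Sp}(2g,\Z)$,
whose stable cohomology is the subject of Question~3 in \cite{RW}.

\end{document}
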